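# Euclidean shallow-light trees from a greedy net

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le, Solomon, Than, Tóth and Zhang proved that every finite Euclidean point set, in any dimension, has a spanning tree with root-stretch $1+\epsilon$ and lightness $\frac{5}{3\epsilon}+O(1)$. We give a short, self-contained proof based on a greedy net and one packing inequality. It also lowers the leading constant from $5/3$ to $3/2$. The same method gives a short proof of their planar theorem and lowers its constant from $0.987\ldots$ to $0.939\ldots$.

## 1. Introduction

Let $S\subset\mathbb R^d$ be finite, with a root $s\in S$. An edge $uv$ has length $|u-v|$. For a graph $G$ on $S$, write $w(G)$ for its total length and $d_G$ for its shortest-path distance. A spanning tree $R$ of $S$ is an *$(\alpha,\beta)$-shallow-light tree* (SLT) if
$$d_R(s,v)\le\alpha|v-s|\quad\text{for all }v\in S,\qquad\text{and}\qquad w(R)\le\beta\,w(\mathrm{MST}(S)).$$
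The parameters $\alpha$ and $\beta$ are the *root-stretch* and the *lightness*.

**Previous results.** Shallow-light trees go back to Awerbuch, Baratz and Peleg [1]. Khuller, Raghavachari and Young [6] constructed $(1+\epsilon,1+2/\epsilon)$-SLTs in all weighted graphs and showed that this is optimal. They asked whether the constant $2$ can be improved in the Euclidean plane. Le, Solomon, Than, Tóth and Zhang [7] answered this with the best upper bounds known to me. For small $\epsilon$, they obtain lightness

- $\frac5{3\epsilon}+O(1)$ in every dimension, which is their main theorem [7, Theorem 1.1];
- $\bigl(\frac{2\pi}{\sqrt{4\pi^2+1}}+o(1)\bigr)\frac1\epsilon=(0.987\ldots+o(1))\frac1\epsilon$ in the plane [7, Theorem 1.2].

The known lower bounds on the leading constant are $4/3$ in high dimension [7] and $\frac{2\pi}{2\pi+1}=0.862\ldots$ in the plane [4].

**New results.** Our main contribution is a simpler proof of the main theorem of [7], in the following stronger form.

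> **Theorem 1.** For every $d$, every finite $S\subset\mathbb R^d$, every $s\in S$ and every $0<\epsilon\le1$, there is a $(1+\epsilon,\beta)$-SLT rooted at $s$ with
> $$\beta=\frac3{2\epsilon}+\sqrt{\frac{12}{\epsilon}}+1\ \le\ \frac5{3\epsilon}+19 .$$

The proof in [7] repeatedly prunes subtrees from the MST and confines each piece to a thin shell. It then chooses between two hubs for each piece, with separate stretch and weight analyses. The harder case needs a near-collinearity lemma, proved by two applications of Apollonius' theorem and numerical estimates.

We instead join the root to a greedy net, chosen without reference to the MST. The stretch bound is immediate. Euclidean geometry is used once, to bound the length of a sum of vectors with pairwise obtuse angles. There is no tree decomposition, no choice between hubs, and no error term to track. The whole proof is Section 2, and it uses no outside results.

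Section 3, which is not needed for Theorem 1, applies the method to the plane.

> **Theorem 2.** For every finite $S\subset\mathbb R^2$, every $s\in S$ and every sufficiently small $\epsilon>0$, there is a $(1+\epsilon,\beta)$-SLT rooted at $s$ with
> $$\beta=\frac{\cos(\pi/9)}{\epsilon}+O(\epsilon^{-4/5}),\qquad\text{where }\cos(\pi/9)=0.939\ldots.$$

**Sources of ideas.** Adding a shortcut whenever a scanned vertex violates the stretch bound is the idea of [1, 6]. Joining a fine net of the MST to nearby hubs is taken from [7], and Lemma 3 combines these two devices. The proof of Lemma 4 is a calibration argument, a known method for bounding Steiner trees from below (see [8]). Our choice of calibration is inspired by Blichfeldt [2], who enlarged the balls of a packing by a factor $\sqrt2$ and gave them a tapering density. Lemma 4 is related to the dimension-free Steiner ratio bounds of Graham and Hwang [5] and Du [3], which we do not use. In Section 3, the radial paths in cones and the Pythagorean trade-off between radial and angular motion come from [7].

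## 2. Proof of Theorem 1

Put $s$ at the origin. Let $T$ be a minimum spanning tree of $S$, rooted at $s$, and let $p(v)$ be the parent of a vertex $v\ne s$.

The first lemma says that it suffices to reach a hub near each point.

**Lemma 3 (repair).** *Let $0<\eta<\epsilon\le1$ and $\lambda>0$, and let $H$ be a graph on $S$. Suppose that every $v\in S\setminus\{s\}$ has a hub $c(v)\in S$ with*
$$|v-c(v)|\le\lambda|v|\qquad\text{and}\qquad d_H(s,c(v))+|v-c(v)|\le(1+\eta)|v|.$$
*Then $S$ has a spanning tree of root-stretch at most $1+\epsilon$ and length at most*
$$w(H)+\Bigl(1+\frac{2\lambda}{\epsilon-\eta}\Bigr)w(T).$$

*Proof.* Start with $G=H\cup T$ and scan the points $v\neq s$ in nondecreasing order of $|v|$. If currently $d_G(s,v)>(1+\epsilon)|v|$, *repair* $v$ by adding the edge from $c(v)$ to $v$. This makes $d_G(s,v)\le(1+\eta)|v|$. At the end, output a shortest-path tree of $G$ from $s$. Its root-stretch is at most $1+\epsilon$.

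If $u$ was repaired before $v$, then just before the repair of $v$,
$$(1+\epsilon)|v|<d_G(s,u)+d_T(u,v)\le(1+\eta)|v|+d_T(u,v).$$
Hence $d_T(u,v)>(\epsilon-\eta)|v|\ge\frac{\epsilon-\eta}2(|u|+|v|)$.

View the edges of $T$ as intervals. For each repaired $v$, mark the first $\frac{\epsilon-\eta}2|v|$ units of the tree path from $v$ to $s$, a path of length at least $|v|$. By the last inequality, the marked pieces are disjoint. So the added edges have total length at most
$$\lambda\sum_{v\text{ repaired}}|v|\le\frac{2\lambda}{\epsilon-\eta}\,w(T).\qquad\square$$

The second lemma bounds the cost of joining a net to the root.

**Lemma 4 (packing).** *Let $c_1,\dots,c_n\in S$ and $r_1,\dots,r_n>0$ satisfy $|c_i|\ge2r_i$ for all $i$, and $|c_i-c_j|\ge2\max(r_i,r_j)$ for all $i\ne j$. Then*
$$w(T)\ge\frac43\sum_i r_i .$$

The disjoint balls of radii $r_i$ give only $w(T)\ge\sum r_i$. We gain a third by letting each $c_i$ keep collecting length along its path to the root, at a decreasing rate, out to distance $\sqrt2\,r_i$.

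*Proof.* Define continuous functions $t$ and $f=2t/(1+t^2)$ on $[0,\infty)$ by
$$
\begin{array}{c|ccc}
 & 0\le q\le1 & 1\le q\le\sqrt2 & q\ge\sqrt2\\ \hline
t(q) & 1 & \sqrt{2-q^2}\,/\,q & 0\\
f(q) & 1 & q\sqrt{2-q^2} & 0
\end{array}
$$
Note that $\int_0^\infty f=1+\frac13$. For $x\in\mathbb R^d$ and $I\subseteq\{1,\dots,n\}$, put
$$\Phi_i(x)=r_i\int_{|x-c_i|/r_i}^{\infty}f(q)\,dq,\qquad \Phi_I=\sum_{i\in I}\Phi_i .$$
Then $\Phi_i(c_i)=\frac43r_i$ and $\Phi_i(s)=0$.

We claim that *every $\Phi_I$ is $1$-Lipschitz*. Given this, let $I(v)$ be the set of indices $i$ such that $c_i$ is in the subtree of $T$ rooted at $v$. Telescoping each $\Phi_i$ along the tree path from $c_i$ to $s$ proves the lemma:
$$\frac43\sum_ir_i=\sum_{v\ne s}\Bigl(\Phi_{I(v)}(v)-\Phi_{I(v)}(p(v))\Bigr)\le\sum_{v\ne s}|v-p(v)|=w(T).$$

It remains to prove the claim. The function $\Phi_I$ is continuous, and it is $C^1$ away from the finitely many points $c_i$. So it suffices to show $|\nabla\Phi_I(x)|\le1$ at every other point $x$. Write $c_i-x=r_iq_iu_i$ with $q_i>0$ and $|u_i|=1$, and let $t_i=t(q_i)$ and $f_i=f(q_i)$. Then
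$$\nabla\Phi_I(x)=\sum_{i\in I}f_iu_i.$$
Discard the indices with $q_i\ge\sqrt2$, since they have $f_i=0$. For distinct remaining indices, $|c_i-c_j|^2\ge2r_i^2+2r_j^2$, so the law of cosines gives
$$
\begin{aligned}
-2r_ir_jq_iq_j\langle u_i,u_j\rangle&=|c_i-c_j|^2-r_i^2q_i^2-r_j^2q_j^2\\
&\ge r_i^2(2-q_i^2)+r_j^2(2-q_j^2)\ \ge\ 2r_ir_j\sqrt{2-q_i^2}\sqrt{2-q_j^2}.
\end{aligned}
$$
Since $0\le t(q)\le\sqrt{2-q^2}/q$ on $(0,\sqrt2)$, this yields $\langle u_i,u_j\rangle\le-t_it_j$. Let $Q=\sum_{i\in I}f_it_i$. Using $f_i(1+t_i^2)=2t_i$, we get
$$\Bigl|\sum_{i\in I}f_iu_i\Bigr|^2\le\sum_{i\in I}f_i^2(1+t_i^2)-Q^2=2Q-Q^2\le1.\qquad\square$$

**Proof of Theorem 1.** Let $\delta>0$ and $\eta=\epsilon/(1+\delta)$. Scan the points $v\ne s$ in nondecreasing order of $|v|$. If some hub chosen earlier lies within distance $\eta|v|$ of $v$, let $c(v)$ be such a hub. Otherwise make $v$ a hub and set $c(v)=v$. Let $H$ be the star joining $s$ to the hubs $c_1,\dots,c_n$.

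Distinct hubs satisfy $|c_i-c_j|>\eta\max(|c_i|,|c_j|)$. Lemma 4 with $r_i=\eta|c_i|/2$ therefore gives
$$w(H)=\sum_i|c_i|\le\frac3{2\eta}\,w(T).$$
Every $v\neq s$ satisfies $d_H(s,c(v))=|c(v)|\le|v|$ and $|v-c(v)|\le\eta|v|$. So Lemma 3 applies with $\lambda=\eta$. It gives root-stretch at most $1+\epsilon$ and lightness at most
$$\frac3{2\eta}+1+\frac{2\eta}{\epsilon-\eta}=\frac{3(1+\delta)}{2\epsilon}+1+\frac2\delta .$$
The choice $\delta=1/9$ gives $\frac5{3\epsilon}+19$. The minimizing choice $\delta=2\sqrt{\epsilon/3}$ gives $\frac3{2\epsilon}+\sqrt{12/\epsilon}+1$. $\square$

## 3. The plane

Keep $s=0$, $T$ and $p(v)$ as above, and let $K=\cos(\pi/9)$. For an integer $k\ge4$, let $\theta=2\pi/k$. Partition $\mathbb R^2\setminus\{0\}$ into the $k$ cones $\{x: j\theta\le\arg x<(j+1)\theta\}$. The following lemma replaces Lemma 4.

**Lemma 5.** *Suppose $C\subseteq S\setminus\{s\}$ has at most one point in each cone. Then for every integer $m$ with $2\le m\le k/2$,*
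$$\Bigl(1-\frac1m\Bigr)\theta\sum_{c\in C}|c|\le(K+2m\theta)\,w(T).$$

*Proof.* **An auxiliary function.** We first construct a smooth convex function $g:[0,2\pi]\to[0,\infty)$ with
$$g(0)=0,\qquad g^2+(1-g')^2=K^2. \tag{1}$$
Let
$$Z(\tau)=\int_0^\tau\frac{K\cos u}{1-K\cos u}\,du,$$
which has positive derivative on $[0,\pi/2)$. Substituting $\tan(u/2)$ as the variable, and then using $\sin(\pi/9)<\pi/9$, gives
$$Z(\pi/2)=\frac{8\pi/9}{\sin(\pi/9)}-\frac\pi2>8-\frac\pi2>2\pi .$$
Hence $g(Z(\tau))=K\sin\tau$ defines a smooth nonnegative function on $[0,2\pi]$. Its derivative $g'(Z(\tau))=1-K\cos\tau$ is increasing, and (1) holds.

**The potentials.** For $c\in C$ in the $j$th cone, define the tent function
$$\psi_c(\varphi)=\max\{0,\ \theta-\operatorname{dist}(\varphi,j\theta)/m\},$$
where distance is measured on the circle $\mathbb R/2\pi\mathbb Z$. For $I\subseteq C$, put
$$y_I=\sum_{c\in I}\psi_c,\qquad z_I=\sum_{c\in I}(\theta-\psi_c)\in[0,2\pi].$$
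In polar coordinates $(\rho,\varphi)$, define the continuous function
$$\Phi_I=\rho\cdot\bigl(y_I(\varphi)+g(z_I(\varphi))\bigr).$$
These functions have three properties.

(a) We have $\Phi_\emptyset=0$, $\Phi_I(s)=0$, and $\Phi_{\{c\}}(c)\ge|c|\,\psi_c(\arg c)\ge(1-1/m)\theta|c|$.

(b) For disjoint $I$ and $J$, we have $\Phi_{I\cup J}\ge\Phi_I+\Phi_J$. Indeed, $y_I$ and $z_I$ are additive in $I$, and a convex function with $g(0)=0$ is superadditive on nonnegative arguments.

(c) Every $\Phi_I$ is $(K+2m\theta)$-Lipschitz. In the interior of a cone, at most $m$ tents have slope $1/m$, at most $m$ have slope $-1/m$, and the rest vanish. Thus $|y_I'|\le1$ and $0\le y_I\le2m\theta$ there. The gradient of $\Phi_I$ has radial component $y_I+g(z_I)$ and angular component $y_I'\,(1-g'(z_I))$. By (1), its norm is at most $2m\theta+K$. Continuity extends the Lipschitz bound across the finitely many boundary rays.

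**Telescoping.** Let $I(v)$ be the set of points of $C$ in the subtree rooted at $v$. By (b),
$$\Phi_{\{v\}\cap C}(v)\le\Phi_{I(v)}(v)-\sum_{u:\,p(u)=v}\Phi_{I(u)}(v).$$
Summing over $v\in S$ and using (a) and (c), we obtain
$$\Bigl(1-\frac1m\Bigr)\theta\sum_{c\in C}|c|\le\sum_{v\ne s}\Bigl(\Phi_{I(v)}(v)-\Phi_{I(v)}(p(v))\Bigr)\le(K+2m\theta)\,w(T).\qquad\square$$

**Proof of Theorem 2.** Let $\delta=\epsilon^{1/5}$, and assume $\delta\le1/4$. Take $k=\lceil2\pi/((1-2\delta)\epsilon)\rceil$, so that
$$\theta\le(1-2\delta)\epsilon\qquad\text{and}\qquad 1/\theta=(1+O(\delta))/\epsilon.$$
If $c$ and $v$ lie in the same closed cone and $|c|\le|v|$, the law of cosines gives
$$|v-c|^2\le(|v|-|c|)^2+\theta^2|v|^2. \tag{2}$$

In each cone, grow a path from $s$ by scanning the cone's points $v\in S$ in nondecreasing order of $|v|$. Let $c$ be the current end of the path. If $|v|-|c|>\delta^2|v|$, append $v$ and set $c(v)=v$. Otherwise set $c(v)=c$. Let $H$ be the union of these paths.

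For a path edge from $c$ to $v$,
$$\theta^2|v|^2\le\epsilon^2\delta^{-4}(|v|-|c|)^2=\delta\epsilon\,(|v|-|c|)^2 .$$
By (2), the edge has length at most $(1+\delta\epsilon)(|v|-|c|)$. Summing along the path, every path vertex $c$ satisfies
$$d_H(s,c)\le(1+\delta\epsilon)|c|. \tag{3}$$

Let $C$ be the set of last vertices of the nontrivial paths. By (3) and Lemma 5 with $m=\lceil1/\delta\rceil$,
$$w(H)\le(1+\delta\epsilon)\sum_{c\in C}|c|\le\frac{K+O(\delta)}{\epsilon}\,w(T).$$

Every $v\neq s$ satisfies $0\le|v|-|c(v)|\le\delta^2|v|$. Hence (2) and (3) give
$$|v-c(v)|\le|v|-|c(v)|+\theta|v|\le2\delta^2|v|$$
and
$$d_H(s,c(v))+|v-c(v)|\le(1+\delta\epsilon+\theta)|v|\le\bigl(1+(1-\delta)\epsilon\bigr)|v|.$$
Apply Lemma 3 with $\eta=(1-\delta)\epsilon$ and $\lambda=2\delta^2$. The resulting tree has root-stretch at most $1+\epsilon$ and lightness at most
$$\frac{K+O(\delta)}\epsilon+1+\frac{4\delta}\epsilon=\frac K\epsilon+O(\epsilon^{-4/5}).\qquad\square$$
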